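\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\s}{\sigma}
\newcommand{\one}{\mathbf{1}}
\newcommand{\uv}{\underline{v}}
\newcommand{\TV}[1]{\|#1\|_{TV}}

\title{A short proof of cutoff for the Fredrickson--Andersen\\
one spin facilitated model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ertul proved that the Fredrickson--Andersen one spin facilitated model on
$[1,L]$ has cutoff at time $L/(2v)$ with window $O(\sqrt L)$, and estimated
its mixing time from every initial configuration, when the vacancy density
$q$ exceeds a threshold close to $0.76$. We give a short, self-contained
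proof of these results, valid for all $q>2/3$. The main tool is an interval
between two empty sites whose interior is exactly at equilibrium and whose
ends perform explicit random walks. The proof uses no contact process, no
spectral gap, no ergodic theorem behind the front and no central limit
theorem.
\end{abstract}

\section{Introduction}

In the Fredrickson--Andersen one spin facilitated model (FA-1f) \cite{FA84},
each site of $\Z$ is empty or occupied. A site with an empty neighbor is
resampled at rate one, and becomes empty with probability $q$. Like its
oriented counterpart, the East model, it is a kinetically constrained model
of glassy dynamics. Both have a positive spectral gap \cite{AD02,CMRT08},
and neither is attractive.

Out of equilibrium, FA-1f is understood only for $q$ large enough
\cite{BCMRT13,MV19,HT24}; see \cite{MST25} for a survey. A central object is
the \emph{front}, the last empty site before an occupied half-line.
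Following work on the East model \cite{B13,GLM15}, Blondel, Deshayes and
Toninelli \cite{BDT19} proved that it has a speed $v$ and obeys a central
limit theorem. They assume $q>\bar q:=2\lambda_c/(1+2\lambda_c)$, where
$\lambda_c\approx1.65$ is the critical value of the contact process.

Cutoff is an abrupt fall of the distance to equilibrium \cite{AD86}. For
FA-1f with $q>\bar q$ it was established by Ertul \cite{E22}, whose proof is
the only one we know. That proof combines contact process estimates with the
relaxation bounds of \cite{BCMRT13}. It adapts to a half-line the coupling
of \cite{BDT19} for the process seen from the front, deduces a central limit
theorem uniform in the initial configuration, and then removes the large
clusters of particles one after another.

Here these steps are replaced by one construction, which we call the
\emph{bubble}. It is an interval grown from a single empty site, on which
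all processes that initially share this empty site agree. Its interior is at
equilibrium, so its ends are explicit random walks, and they drift outward
when $q>2/3$. The bubble is used twice. First, a process with no long
cluster couples with a stationary one in polylogarithmic time. Second, two
fronts have a positive chance of moving together forever. Their mean
displacements therefore differ by $O(1)$, and a martingale argument gives
Gaussian concentration. A union bound then treats all clusters at once.

Several ideas are borrowed. The ends of the bubble are modelled on the
\emph{distinguished zero} of Aldous and Diaconis \cite{AD02}, and its
equilibrium property is an intertwining in the spirit of \cite{DF90}. As
noted in \cite{BDT19}, the original distinguished zero relies on the
orientation of the East constraint; ours is allowed to retreat. Restarting
after a failed attempt is a standard device \cite{K89,BDT19}. Lemma
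\ref{lem:zeros} is a form of the persistence of zeros in
\cite[Section 4]{BCMRT13}. Doob martingales are classical in first passage
percolation \cite{K93}, and were recently used to prove cutoff for the
North-East model \cite{LS26}. The picture of a cluster eroded by two fronts,
and the test event for the lower bound, come from \cite{E22}. No result of
these papers is used in the proofs.

Section \ref{sec:def} states the results. Section \ref{sec:bubble}
constructs the bubble, which is applied to relaxation in Section
\ref{sec:relax} and to the front in Section \ref{sec:front}. Section
\ref{sec:cutoff} concludes.

\section{Definitions and main result}\label{sec:def}

\subsection{FA-1f processes}

Throughout, $q\in(2/3,1]$ and $p=1-q$. The letters $c,C$ denote positive
constants which depend only on $q$ and may change from line to line.

A configuration on an interval $\Lambda\subset\Z$ is an element
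$\s\in\{0,1\}^\Z$ which vanishes outside $\Lambda$. The value $0$ stands for
an empty site, also called a zero. The FA-1f process on $\Lambda$ has
generator
\[
\mathcal Lf(\s)=\sum_{x\in\Lambda}\big(1-\s(x-1)\s(x+1)\big)
\big(q\s(x)+p(1-\s(x))\big)\big(f(\s^x)-f(\s)\big),
\]
where $\s^x$ is $\s$ flipped at $x$. It is reversible for the product
Bernoulli$(p)$ measure on $\Lambda$. For $\Lambda=[1,L]$, we write
$\Omega_L$ for the state space, $\mu$ for this measure, and $\mu_t^\s$ for
the law at time $t$ of the process started from $\s$. A \emph{cluster} is a
maximal interval of occupied sites, and $B(\s)$ is the size of the largest
cluster of $\s$ (zero if there is none).

\subsection{Main result}

\begin{thm}\label{thm:main}
Let $q>2/3$. There is $v=v(q)\in[2q-1,q]$, and for every $\varepsilon>0$
there is $a=a(\varepsilon,q)>0$, such that the following holds for all
$\delta\in(0,1)$ and $\uv\in(0,v]$. For $\s\in\Omega_L$, set
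\[
t_1(\s)=\frac{\max\{B(\s),(\log L)^6\}}{\uv},\quad
t_2(\s)=\frac{B(\s)}{2v}+\frac{a}{\uv\delta}\sqrt{B(\s)},\quad
t_3(\s)=\frac{B(\s)}{2v}-\frac av\sqrt{B(\s)}.
\]
Then
\begin{align}
\lim_{L\to\infty}\ \sup_{\s\in\Omega_L}\TV{\mu^\s_{t_1(\s)}-\mu}&=0,
\label{eq:m1}\\
\limsup_{L\to\infty}\ \sup_{\s\in\Omega_L:\,B(\s)\ge\lfloor\delta L\rfloor}
\TV{\mu^\s_{t_2(\s)}-\mu}&\le\varepsilon,\label{eq:m2}
\end{align}
and, for every function $\Phi$ tending to infinity,
\begin{equation}\label{eq:m3}
\liminf_{L\to\infty}\ \inf_{\s\in\Omega_L:\,B(\s)\ge\Phi(L)}
\TV{\mu^\s_{t_3(\s)}-\mu}\ge1-\varepsilon.
\end{equation}
\end{thm}

This contains the main theorem of \cite{E22} (Theorem 2.1 of the arXiv
version). That theorem assumes $q>\bar q$, and $\bar q\ge2/3$ because
$\lambda_c\ge1$ \cite[Chapter VI]{L85}. It concerns one particular $\uv<v$.
It has $(\log L)^9$ in place of $(\log L)^6$, which is weaker because the
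distance to $\mu$ is nonincreasing in time. It states \eqref{eq:m1} only for
$B(\s)<\lfloor\delta L\rfloor$, and \eqref{eq:m2} with
$\varepsilon/\delta^2$ in place of $\varepsilon$. The constant $v$ is the
same: by Theorem \ref{thm:front}, it is the speed of the front on $\Z$. The
central limit theorem which serves as a tool in \cite{E22} is neither needed
nor reproved here.

\begin{thm}\label{thm:cutoff}
Let $q>2/3$ and $d(t)=\sup_{\s\in\Omega_L}\TV{\mu_t^\s-\mu}$. For every
$\varepsilon>0$ there is $\beta=\beta(\varepsilon,q)>0$ such that, for large
$L$,
\[
d\Big(\frac L{2v}-\beta\sqrt L\Big)\ge1-\varepsilon,\qquad
d\Big(\frac L{2v}+\beta\sqrt L\Big)\le\varepsilon.
\]
\end{thm}

\section{Coupling with a bubble and consequences}\label{sec:bubble}

\subsection{Graphical construction}

Each site of $\Z$ carries a Poisson clock of rate one, and each ring carries
a coin, equal to $1$ with probability $p$ and to $0$ with probability $q$.
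All clocks and coins are independent. An \emph{$i$-ring} is a ring with coin
$i$. For a process on $\Lambda$, a ring at $x\in\Lambda$ is \emph{legal} if
$x$ has an empty neighbor, and $x$ then takes the value of the coin. All
processes below, whatever their domain, use the same clocks and coins.

\subsection{The bubble}

The bubble with seed $y\ge0$ is a function of the clocks and coins alone. It
consists of an interval $[l_t,r_t]\subset[0,\infty)$ and of values
$\zeta_t(x)\in\{0,1\}$, $x\in[l_t,r_t]$, with
$\zeta_t(l_t)=\zeta_t(r_t)=0$. It exists until its \emph{collapse time}
$\tau\in(0,\infty]$.

Initially $l=r=y$, and we wait for a $1$-ring at $y$ or a $0$-ring at $y+1$.
If the former comes first, the bubble collapses. Otherwise it \emph{opens}:
$r$ becomes $y+1$. From then on each end is \emph{armed} or \emph{unarmed},
initially unarmed, and the following rules apply.
\begin{enumerate}[label=(R\arabic*),itemsep=0pt]
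\item In the interior $(l,r)$, $\zeta$ is updated by the FA-1f rule.
\item A $0$-ring at $r+1$ arms the right end, and a $1$-ring at $r+1$
disarms it.
\item If the right end is armed, a ring at $r$ sets $\zeta(r)$ to the value
of the coin. The end advances to $r+1$ and is disarmed.
\item If the right end is unarmed, a $1$-ring at $r$ makes it retreat to the
nearest zero of $\zeta$ on its left. If this zero is $l$, the bubble
collapses.
\end{enumerate}
The left end obeys the mirror images of (R2)--(R4), except that it cannot be
armed while $l=0$. Note that the bubble only reads rings in $[l-1,r+1]$, and
that each end moves outward by unit steps, at rate at most one.

\begin{lem}\label{lem:couple}
Let $(\s_s)$ and $(\s'_s)$ be FA-1f processes on $\Lambda$ and $\Lambda'$,
with $\s_0(y)=\s'_0(y)=0$. Suppose that $t<\tau$ and that
$[1,r_s]\subset\Lambda\cap\Lambda'$ for all $s\le t$.
\begin{enumerate}[label=\textup{(\roman*)},itemsep=0pt]
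\item We have $\s_t=\s_t'=\zeta_t$ on $[l_t,r_t]$.
\item If $\Lambda\cap\Lambda'\supset[1,\infty)$ and $\s_0=\s'_0$ on
$[y,\infty)$, then $\s_t=\s'_t$ on $[l_t,\infty)$.
\item If $\Lambda=\Lambda'=[1,L]$ and $l_s=0$ for some $s\le t$, then
$\s_t=\s'_t$ on $[0,r_t]$.
\end{enumerate}
\end{lem}

\begin{proof}
We check ring by ring that $\s=\zeta$ on $[l,r]$, and that the outer
neighbor of an armed end is empty in $\s$. The ends are empty, so a $0$-ring
next to an end always leaves an empty site, whether or not that site is in
$\Lambda$. This handles the opening and (R2). In (R3), the ringing site lies
in $[1,r]\subset\Lambda$ and its outer neighbor is empty, so it takes the
value of the coin in $\s$ too. Rule (R1) only consults sites of $[l,r]$. A
$0$-ring at an unarmed end leaves it empty, and (R4) only removes sites from
the bubble. The same applies to $\s'$, which proves (i).

For (ii), a ring strictly to the right of $l$ only consults sites of
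$[l,\infty)$, so it has the same effect on both processes. At the left end,
wherever it moves, they agree by (i). The proof of (iii) is symmetric,
starting at time $s$, when the processes agree on $[0,r_s]$ by (i).
\end{proof}

The \emph{state} of an end is its position, together with whether it is
armed.

\begin{lem}\label{lem:walks}
From the opening until the collapse, the states of the two ends evolve as
independent Markov chains, and the collapse occurs when these chains first
satisfy $r\le l$. The right chain has the transitions
\[
\begin{array}{lll}
\text{unarmed at }r&\to\ \text{armed at }r&\text{at rate }q,\\
\text{unarmed at }r&\to\ \text{unarmed at }r-k&\text{at rate }qp^k
\quad(k\ge1),\\
\text{armed at }r&\to\ \text{unarmed at }r+1&\text{at rate }1,\\
\text{armed at }r&\to\ \text{unarmed at }r&\text{at rate }p.
\end{array}
\]
The left chain is its mirror image, with arming suppressed at $0$.
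\end{lem}

\begin{proof}
We claim that, given the past states of the ends, the values of $\zeta$ in
the interior are independent Bernoulli$(p)$ variables. We use induction over
the changes of state. At the opening, the interior contains no site.

The time of the next change, and the rule that causes it, are determined by
the rings at $l-1,l,r,r+1$. Meanwhile the interior uses other clocks to run
an FA-1f process with empty boundary, which preserves the product measure.
Rule (R2) does not affect the interior. Rule (R3) adds to it a coin which
played no part in the motion of the ends. Rule (R4) inspects
$r-1,r-2,\dots$ up to the first zero, and the new interior consists of the
sites not inspected. The left end is symmetric, and the claim follows.

Rule (R4) is triggered at rate $p$. By the claim, it produces a retreat by
$k<r-l$ with probability $p^{k-1}q$, and a collapse with probability
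$p^{r-l-1}$. The resulting collapse rate is
$p^{r-l}=\sum_{k\ge r-l}qp^k$, which is the rate at which the right chain
jumps to or beyond $l$. The other rates are read from (R2) and (R3).
\end{proof}

\begin{prop}\label{prop:bubble}
There is $\alpha=\alpha(q)>0$ such that, for every seed $y\ge0$ and every
$t\ge0$,
\begin{gather}
\P(\tau=\infty)\ge c,\qquad \P(t<\tau<\infty)\le Ce^{-ct},\label{eq:surv}\\
\P(\tau>t,\ r_t<y)+
\P\big(\tau>t,\ l_t>y-\alpha t,\ l_s>0\ \forall s\le t\big)\le Ce^{-ct}.
\label{eq:grow}
\end{gather}
\end{prop}

\begin{proof}
Run the two chains of Lemma \ref{lem:walks} for all time, from unarmed
states with $0\le l_0<r_0$, and let $\tau'$ be the first time that
$r\le l$. Let $\mathcal G$ be their generator, and put
\[
\hat r=r+\tfrac34\one_{\{\text{right end armed}\}},\qquad
\hat l=l-\tfrac34\one_{\{\text{left end armed}\}}.
\]
The drift of $\hat r$ is
\[
\frac{3q}4-\frac pq=\frac{(3q-2)(q+2)}{4q}\quad\text{when unarmed},\qquad
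\frac14-\frac{3p}4=\frac{3q-2}4\quad\text{when armed}.
\]
Both are positive since $q>2/3$. Fix $\gamma>0$ smaller than both. The jumps
have exponential tails, so a first order expansion shows that, for some
small $\theta>0$,
\[
\mathcal Ge^{-\theta\hat r}\le-\theta\gamma\,e^{-\theta\hat r}
\quad\text{everywhere},\qquad
\mathcal Ge^{\theta\hat l}\le-\theta\gamma\,e^{\theta\hat l}
\quad\text{if }l>0.
\]
At $l=0$, $\mathcal Ge^{\theta\hat l}$ equals a finite constant $A\ge0$.
Hence, with $A'=2A/(\theta\gamma)$,
\[
U_t=e^{-\theta(\hat r_t-\gamma t)}\qquad\text{and}\qquad
V_t=e^{-\theta\gamma t/2}\big(e^{\theta\hat l_t}+A'\big)
\]
are nonnegative supermartingales. They are independent, so $UV$ is a
supermartingale too. We have $U_0V_0\le(1+A')e^{-\theta(r_0-l_0)}$, and
$\hat l-\hat r\ge-3/4$ at time $\tau'$. Optional stopping gives
\begin{equation}\label{eq:tau}
\E\big[e^{\theta\gamma\tau'/2};\ \tau'<\infty\big]\le Ce^{-\theta(r_0-l_0)}.
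\end{equation}
Now take $(l_0,r_0)=(y,y+1)$. Markov's inequality, applied to $U_t$ and to
the supermartingale $e^{\theta(\hat l_t+\gamma t)}$ stopped when $l$ hits
$0$, gives
\begin{equation}\label{eq:ends}
\P(r_t<y)+\P\big(l_t>y-\gamma t/2,\ l_s>0\ \forall s\le t\big)\le Ce^{-ct}.
\end{equation}

The initial wait of the bubble is exponential of mean one, so it exceeds
$t/2$ with probability $e^{-t/2}$. Thus \eqref{eq:tau} implies the second
bound in \eqref{eq:surv}, and \eqref{eq:ends} implies \eqref{eq:grow} with
$\alpha=\gamma/4$.

Finally, fix $n$ such that the right side of \eqref{eq:tau} is at most $1/2$
when $r_0-l_0\ge n$. The total jump rate of the two chains is at most $4$.
So, with probability at least $q(q/4)^{2n}$, the bubble opens and its first
$2n$ changes of state alternately arm and advance the right end. It then
survives forever with probability at least $1/2$.
\end{proof}

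\subsection{Zeros lemma}

For the process on $[1,L]$, let $T_x$ be the first time at which $x$ is
empty.

\begin{lem}\label{lem:zeros}
For every initial configuration in $\Omega_L$, every $t\ge0$ and every
integer $m\ge1$,
\[
\P\big(B(\s_t)\ge m\big)\le\P\Big(\max_{x\in[1,L]}T_x>t\Big)+L\,2^{-m/2}.
\]
\end{lem}

\begin{proof}
Fix $x$, and let $\xi_t$ be the distance from $x$ to the nearest zero of
$\s_t$. A site can only flip next to a zero, so $\xi$ moves by unit steps.
It increases only when there is a unique nearest zero and this zero is
filled, which happens at rate at most $p$. When positive, it decreases at
rate at least $q$.

Since $\xi_{T_x}=0$, from time $T_x$ on $\xi$ can be coupled below a
stationary birth and death chain on $\{0,1,\dots\}$ with birth rate $p$ and
death rate $q$. Therefore
$\P(T_x\le t,\ \xi_t\ge k)\le(p/q)^k\le2^{-k}$ for $k\ge1$. A cluster of
size at least $m$ contains a site at distance at least $m/2$ from all zeros,
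and a union bound over $x$ concludes.
\end{proof}

\section{Relaxation without long clusters}\label{sec:relax}

From now on, $m=\lceil(\log L)^2\rceil$ and $t_0=(\log L)^5$.

\begin{prop}\label{prop:relax}
As $L\to\infty$,
$\ \sup\big\{\TV{\mu^\s_{t_0}-\mu}:\s\in\Omega_L,\ B(\s)<m\big\}\to0$.
\end{prop}

\begin{proof}
Let $(\s_t)$ start from $\s$, and let $(\s'_t)$ start from a configuration
of law $\mu$, independent of the clocks and coins. It suffices to prove that,
for large $L$ and all $x\in[1,L]$,
\begin{equation}\label{eq:site}
\P\big(\s_{t_0}(x)\ne\s'_{t_0}(x)\big)\le Cme^{-cm},
\end{equation}
since $Lme^{-cm}\to0$. By symmetry, assume $x\le(L+1)/2$.

As $B(\s)<m$, we can choose zeros $y_i\in[x+8im,\,x+8im+m)$ of $\s$, for
$1\le i\le m$. They lie in $[x,x+9m^2]$, and the windows $[y_i-3m,y_i+3m]$
are disjoint. Let $E_i$ be the event that $\s'_0(y_i)=0$, and that up to
time $m$ the bubble with seed $y_i$ does not collapse and stays at distance
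less than $3m$ from $y_i$. This event depends only on $\s'_0(y_i)$ and on
the rings in the $i$-th window, so the $E_i$ are independent. The number of
outward steps of an end by time $m$ is dominated by a Poisson$(m)$ variable.
With \eqref{eq:surv}, this gives $\P(E_i)\ge c$ for large $L$. Hence some
$E_i$ occurs, except with probability $e^{-cm}$.

Take $L$ so large that $\alpha t_0\ge9m^2$. Outside an event of probability
$Cme^{-cm}$, each of the $m$ bubbles which is alive at time $m$ has the
following properties:
\begin{itemize}[itemsep=0pt]
\item it is alive at time $t_0$, by \eqref{eq:surv};
\item $r_{t_0}\ge x$, and either $l_{t_0}\le x$ or $l_s=0$ for some
$s\le t_0$, by \eqref{eq:grow};
\item $r_s\le L$ for all $s\le t_0$, because otherwise its right end would
make at least $L/4$ outward steps in time $t_0$.
\end{itemize}
If moreover $E_i$ occurs, part (i) or (iii) of Lemma \ref{lem:couple},
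applied to the $i$-th bubble, gives $\s_{t_0}(x)=\s'_{t_0}(x)$. This proves
\eqref{eq:site}.
\end{proof}

\section{Concentration of the front}\label{sec:front}

A \emph{front configuration} $\eta$ consists of a domain
$\Lambda=(b,\infty)$, with $b\in\Z\cup\{-\infty\}$, and of a configuration
on $\Lambda$ which has a rightmost zero (possibly $b$). This class is
preserved by translations and by the dynamics. The front $X_t$ is the
rightmost zero of $\eta_t$. It jumps by $+1$ at rate $q$ and by $-1$ at rate
at most $p$. It makes no other jump, since it can only be filled when its
left neighbor is empty.

\begin{thm}\label{thm:front}
There is $v=v(q)\in[2q-1,q]$ such that, for every front configuration and
all $t>0$, $u\ge0$,
\[
\P\Big(\sup_{s\le t}|X_s-X_0-vs|\ge u\Big)\le
C\exp\Big(-\frac{cu^2}{t+u}\Big).
\]
\end{thm}

We first control the mean displacement $\varphi(\eta,t)=\E_\eta[X_t-X_0]$.
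By the above, it lies in $[(2q-1)t,\,qt]$.

\begin{lem}\label{lem:mean}
There are $v\in[2q-1,q]$ and $K<\infty$, depending only on $q$, such that
$|\varphi(\eta,t)-vt|\le K$ for every front configuration $\eta$ and every
$t\ge0$.
\end{lem}

\begin{proof}
Let $D_t$ be the supremum of $|\varphi(\eta,s)-\varphi(\eta',s)|$ over
$s\le t$ and over all front configurations $\eta,\eta'$. It is finite.

Translate $\eta$ and $\eta'$ so that both fronts are at $0$. They then agree
on $[0,\infty)$, and both domains contain $[1,\infty)$. Let $\tau$ be the
collapse time of the bubble with seed $0$. For $s<\tau$, Lemma
\ref{lem:couple} shows that the processes vanish at $l_s$ and agree on
$[l_s,\infty)$, so their fronts $X_s$ and $X'_s$ coincide. In particular
$|X_\tau-X'_\tau|\le2$ when $\tau<\infty$. By the strong Markov property,
\[
\varphi(\eta,s)-\varphi(\eta',s)=
\E\big[X_\tau-X'_\tau+\varphi(\eta_\tau,s-\tau)-\varphi(\eta'_\tau,s-\tau);
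\ \tau\le s\big].
\]
Hence $D_t\le\P(\tau<\infty)(2+D_t)$. It follows that
$D_t\le K:=2/\P(\tau=\infty)$, which is finite by \eqref{eq:surv}.

By the Markov property, $\varphi^+(t)=\sup_\eta\varphi(\eta,t)$ is
subadditive and $\varphi^-(t)=\inf_\eta\varphi(\eta,t)$ is superadditive.
They differ by at most $K$. By Fekete's lemma, $\varphi^\pm(t)/t$ have a
common limit $v$, and $\varphi^-(t)\le vt\le\varphi^+(t)$ for all $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:front}]
We may assume $u\ge1$. Let $n=\lceil t\rceil\le t+u$, let $(\mathcal F_s)$
be the filtration of the clocks and coins, and consider the martingale
\[
M_s=\E[X_n\mid\mathcal F_s]=X_s+\varphi(\eta_s,n-s),\qquad 0\le s\le n.
\]
By Lemma \ref{lem:mean},
\begin{equation}\label{eq:MX}
\big|(M_s-M_0)-(X_s-X_0-vs)\big|\le2K.
\end{equation}
The front jumps at rate at most one. So, given $\mathcal F_k$, the variable
$|M_{k+1}-M_k|$ is dominated by $2K+1$ plus a Poisson$(1)$ variable. From
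$e^z\le1+z+z^2e^{|z|}$ we get a constant $C_0\ge1$ such that
\[
\E\big[e^{\lambda(M_{k+1}-M_k)}\mid\mathcal F_k\big]\le e^{C_0\lambda^2}
\qquad\text{for }|\lambda|\le1.
\]
Thus $\E e^{\lambda(M_n-M_0)}\le e^{C_0\lambda^2n}$. By \eqref{eq:MX} and
Doob's maximal inequality, the probability in the theorem is at most
$2\exp\big(2K-\lambda u+C_0\lambda^2(t+u)\big)$ for every $\lambda\in(0,1]$.
Take $\lambda=u/(2C_0(t+u))$.
\end{proof}

\section{Cutoff for FA-1f}\label{sec:cutoff}

\subsection{Emptying the clusters}

Let $(y,z)$ be a cluster of $\s\in\Omega_L$, so that $\s(y)=\s(z)=0$. Let
$(\s^+_t)$ be the process on $[1,\infty)$ whose initial configuration equals
$\s$ on $(-\infty,y]$ and $1$ on $(y,\infty)$. Let $(\s^-_t)$ be the process
on $(-\infty,L]$ whose initial configuration equals $\s$ on $[z,\infty)$ and
$1$ on $(-\infty,z)$. Write $X_t$ for the rightmost zero of $\s^+_t$ and
$Y_t$ for the leftmost zero of $\s_t^-$. Theorem \ref{thm:front} applies to
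$X$ and, by reflection, to $-Y$.

\begin{lem}\label{lem:hit}
For every $x\in(y,z)$, we have
$T_x=\inf\{t:X_t\ge x\text{ or }Y_t\le x\}$.
\end{lem}

\begin{proof}
Let $S$ be the first time at which $x$ is empty in one of the three
processes. Before $S$, the occupied site $x$ separates its two sides. Hence
$\s_t=\s_t^+$ to the left of $x$, $\s_t=\s_t^-$ to the right of $x$, and
$\s_t^+(x+1)=\s^-_t(x-1)=1$. So a ring at $x$ at a time $t\le S$ is legal
for $\s$ if and only if it is legal for $\s^+$ or for $\s^-$. At time $S$,
the site $x$ is therefore emptied in $\s$ and in at least one of $\s^\pm$.
Since fronts move by unit steps, both sides of the identity equal $S$.
\end{proof}

\begin{prop}\label{prop:upper}
Let $\s\in\Omega_L$ and $B=B(\s)$. If $t\ge(\log L)^2$ and $vt\ge B/2$, then
\[
\TV{\mu^\s_{t+t_0}-\mu}\le
\frac{CL}{B+1}\exp\Big(-\frac{c\,(vt-B/2)^2}{t}\Big)+o(1),
\]
where $o(1)$ tends to $0$ as $L\to\infty$, uniformly in $\s$ and $t$.
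\end{prop}

\begin{proof}
Consider a cluster of size $h$. If both of its fronts have advanced by at
least $h/2$ at time $t$, Lemma \ref{lem:hit} gives $T_x\le t$ for all its
sites. By Theorem \ref{thm:front} with $u=vt-h/2\in[0,t]$, this fails with
probability at most $C\exp(-c(vt-h/2)^2/t)$.

At most $2L/(B+1)$ clusters have $h>B/2$, and together they contribute the
first term of the bound. The others satisfy $vt-h/2\ge vt/2$, so they
contribute at most $CLe^{-ct}=o(1)$. This bounds $\P(\max_xT_x>t)$. By Lemma
\ref{lem:zeros}, $\P(B(\s_t)\ge m)$ obeys the same bound. The Markov
property at time $t$ and Proposition \ref{prop:relax} conclude.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The distance to $\mu$ is nonincreasing in time, so it suffices to treat
$\uv=v$. Write $B=B(\s)$ and let $L$ be large.

For \eqref{eq:m1}, apply Proposition \ref{prop:upper} with $t=t_1-t_0$.
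Since $t_0\le t_1/4$ and $B\le vt_1$, we have $vt-B/2\ge vt_1/4$. The bound
is then at most $CLe^{-c(\log L)^6}+o(1)$, which tends to $0$.

For \eqref{eq:m2}, apply it with $t=t_2-t_0$. Here $B+1>\delta L$, so
$t\le B/v$ and $vt-B/2\ge a\sqrt B/(2\delta)$. The bound is at most
\[
\frac C\delta\,e^{-ca^2/\delta^2}+o(1)\le\frac{C}{ca^2}+o(1).
\]
This proves \eqref{eq:m2} for all $\delta\in(0,1)$, as soon as $a$ is large
in terms of $\varepsilon$ and $q$.

For \eqref{eq:m3}, take a cluster $(y,z)$ of size $B\ge\Phi(L)$. Apply
Theorem \ref{thm:front} with $t=t_3$ and $u=a\sqrt B/2$, noting that
$t_3+u\le B/(2v)$. With probability at least $1-Ce^{-ca^2}$, neither front
advances by $w:=vt_3+u=(B-a\sqrt B)/2$ up to time $t_3$. By Lemma
\ref{lem:hit}, the interval $J=[y+w,z-w]$ is then fully occupied at time
$t_3$. Since $z-y=B+1$, this interval contains at least $a\sqrt B$ sites, so
the $\mu$-probability that it is fully occupied is at most $p^{a\sqrt B}$.
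Therefore
\[
\TV{\mu^\s_{t_3}-\mu}\ge1-Ce^{-ca^2}-p^{a\sqrt{\Phi(L)}}.
\]
This proves \eqref{eq:m3} as soon as $a$ is large in terms of $\varepsilon$
and $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cutoff}]
Use Theorem \ref{thm:main} with $\varepsilon/2$, $\delta=1/2$ and $\uv=v$,
and set $\beta=2a/v$. The lower bound is \eqref{eq:m3} for the fully
occupied configuration. For the upper bound, if $B(\s)<\lfloor L/2\rfloor$
then $t_1(\s)\le L/(2v)$ for large $L$, and \eqref{eq:m1} applies. Otherwise
$t_2(\s)\le L/(2v)+\beta\sqrt L$, and \eqref{eq:m2} applies.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AD86} D.~Aldous and P.~Diaconis. Shuffling cards and stopping
times. \emph{Amer. Math. Monthly} 93 (1986).
\bibitem{AD02} D.~Aldous and P.~Diaconis. The asymmetric one-dimensional
constrained Ising model: rigorous results. \emph{J. Stat. Phys.} 107 (2002).
\bibitem{B13} O.~Blondel. Front progression in the East model.
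\emph{Stochastic Process. Appl.} 123 (2013).
\bibitem{BCMRT13} O.~Blondel, N.~Cancrini, F.~Martinelli, C.~Roberto and
C.~Toninelli. Fredrickson--Andersen one spin facilitated model out of
equilibrium. \emph{Markov Process. Related Fields} 19 (2013).
\bibitem{BDT19} O.~Blondel, A.~Deshayes and C.~Toninelli. Front evolution of
the Fredrickson--Andersen one spin facilitated model. \emph{Electron. J.
Probab.} 24 (2019).
\bibitem{CMRT08} N.~Cancrini, F.~Martinelli, C.~Roberto and C.~Toninelli.
Kinetically constrained spin models. \emph{Probab. Theory Related Fields}
140 (2008).
\bibitem{DF90} P.~Diaconis and J.~A.~Fill. Strong stationary times via a new
form of duality. \emph{Ann. Probab.} 18 (1990).
\bibitem{E22} A.~Ertul. Cutoff for the Fredrickson--Andersen one spin
facilitated model. \emph{ALEA Lat. Am. J. Probab. Math. Stat.} 19 (2022),
511--536. arXiv:2103.00019.
\bibitem{FA84} G.~H.~Fredrickson and H.~C.~Andersen. Kinetic Ising model of
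the glass transition. \emph{Phys. Rev. Lett.} 53 (1984).
\bibitem{GLM15} S.~Ganguly, E.~Lubetzky and F.~Martinelli. Cutoff for the
East process. \emph{Comm. Math. Phys.} 335 (2015).
\bibitem{HT24} I.~Hartarsky and F.~L.~Toninelli. Kinetically constrained
models out of equilibrium. arXiv:2212.08437.
\bibitem{K93} H.~Kesten. On the speed of convergence in first-passage
percolation. \emph{Ann. Appl. Probab.} 3 (1993).
\bibitem{K89} T.~Kuczek. The central limit theorem for the right edge of
supercritical oriented percolation. \emph{Ann. Probab.} 17 (1989).
\bibitem{L85} T.~M.~Liggett. \emph{Interacting Particle Systems}. Springer,
1985.
\bibitem{LS26} N.~Lin and A.~Smith. Cutoff and a limit shape for the
North-East model in the open ergodic regime. arXiv:2612.15842.
\bibitem{MST25} F.~Martinelli, A.~Shapira and C.~Toninelli. Long time
behaviour of one facilitated kinetically constrained models: results and
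open problems. arXiv:2510.20461.
\bibitem{MV19} T.~Mountford and G.~Valle. Exponential convergence for the
Fredrikson--Andersen one spin facilitated model. arXiv:1609.01364.
\end{thebibliography}

\end{document}
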